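\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\half}{\tfrac12}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rgr}{gr-\!}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

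\title[Rings graded equivalent to higher Weyl algebras]{Rings graded equivalent to higher and generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sierra classified the $\zed$-graded rings whose graded module category is equivalent to that of the first Weyl algebra. We solve the same problem for every Weyl algebra $A_n$ in characteristic $0$, with its $\zed^n$-grading, and we allow the second ring to be graded by any group. For finitely generated abelian groups we list the rings and give complete invariants: $n$ characters, $n$ necklaces, and a cohomology class. We also classify the $\zed$-graded rings graded equivalent to an arbitrary generalized Weyl algebra over $k[z]$, in any characteristic. This includes the infinite-dimensional primitive factors of $U(\mathfrak{sl}_2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

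Let $k$ be an algebraically closed field. Two graded $k$-algebras $A$ and $S$, possibly graded by different groups, are \emph{graded equivalent} if their categories of graded right modules, $\rgr A$ and $\rgr S$, are equivalent. This is much weaker than graded Morita equivalence, and the first Weyl algebra $A_1$ shows how much weaker it can be.

For a commutative domain $R$, an automorphism $\sigma$, and $0\neq f\in R$, Bavula's \emph{generalized Weyl algebra} $R(\sigma,f)$ \cite{Bav} is generated over $R$ by $x$ and $y$, of degrees $1$ and $-1$, with relations
\[ xy=f,\qquad yx=\sigma^{-1}(f),\qquad xr=\sigma(r)x,\qquad yr=\sigma^{-1}(r)y \qquad (r \in R).\]
Write $A(f)=k[z](z\mapsto z+1,f)$, so that $A_1=A(z)$. The \emph{idealizer} of a right ideal $hW$ of a ring $W$ is $\I_W(hW)=\{w\in W\mid wh\in hW\}$. For $m,N\geq1$ and $J\subseteq\{0,\dots,m-1\}$, put $S_N(J,m)=\I_W(hW)$, where
\[ W=k[z]\Bigl(z\mapsto z+m,\ \prod_{0\leq i<m,\ i\notin J}(z+i)\Bigr),\qquad h=\prod_{i\in J}\prod_{l=0}^{N-1}(z+i+lm).\]
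The \emph{necklace} of $(J,m)$ is the subset $J$ of $\zed/m\zed$, taken up to rotation.

\begin{theorem}[Sierra {\cite[Theorems~1.2 and 1.3]{Sie}}]\label{thm-Sierra}
In characteristic $0$, the $\zed$-graded rings graded equivalent to $A_1$ are those graded Morita equivalent to some $S_1(J,m)$. Their graded Morita equivalence classes correspond bijectively to necklaces. \qed
\end{theorem}

Several authors have since studied these categories. Smith \cite{Smi} identified $\rgr A_1$ with the category of quasi-coherent sheaves on a stack, and this was extended to other algebras of GK-dimension $2$ in \cite{Won2,FGW}. Shipman \cite{Shi} determined when two algebras $A(f)$ are graded Morita equivalent. Won \cite{Won1} studied the Picard group of $\rgr A(f)$ for quadratic $f$, and proposed the case of higher degree. To our knowledge, however, the analogue of Theorem~\ref{thm-Sierra} has not been obtained for $A(f)$ with $\deg f\geq2$, or for any higher Weyl algebra. In this paper we obtain it for all of them.

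Give $A_n=A_1^{\otimes n}$ its $\zed^n$-grading. Let $B$ be a $\zed^n$-graded algebra, $\chi=(\chi_1,\dots,\chi_n):G\to\zed^n$ a group homomorphism, and $q:G\times G\to k^\times$ a normalized $2$-cocycle. Let $B^{\chi,q}$ be the $G$-graded algebra $\bigoplus_{\gamma\in G}B_{\chi(\gamma)}$, in which the product of elements $b$, $b'$ of degrees $\gamma$, $\delta$ is $q(\gamma,\delta)bb'$.

\begin{theorem}\label{ithm-An}
{\em(See Theorem~\ref{thm-tensor}.)} Let $k$ have characteristic $0$, and let $G$ be a finitely generated abelian group. A $G$-graded ring is graded equivalent to $A_n$ if and only if it is graded Morita equivalent to a ring
\[ \bigl(S_N(J_1,m_1)\otimes\dots\otimes S_N(J_n,m_n)\bigr)^{\chi,q},\]
where the $\chi_i:G\to\zed$ are surjective and linearly independent, and $N\zed^n\subseteq\chi(G)$. The following form a complete set of invariants for graded Morita equivalence:
\begin{enumerate}
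\item the class of $q$ in $H^2(G,k^\times)$;
\item the unordered set of pairs $(\chi_i,\mathbb J_i)$, where $\mathbb J_i$ is the necklace of $(J_i,m_i)$, and a pair is identified with the one obtained by negating $\chi_i$ and turning $\mathbb J_i$ over.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm-Sierra} is the case $n=1$, $G=\zed$. It is well known that cocycle twists preserve graded module categories \cite{Zh}; see \cite{GR} for twists of algebras of this kind. We prove Theorem~\ref{ithm-An} more generally for $A(f_1)\otimes\dots\otimes A(f_n)$. The factors that then appear are described by our second result.

Let $k$ have characteristic $0$ and let $f\in k[z]$ be nonconstant. For a coset $C\in k/\zed$, let $w(C)$ be the word that lists, from left to right, the multiplicities of the roots of $f$ in $C$ (compare the notion of type in \cite{Shi}). Put
\[T=\{a\in k\mid w(C+a)=w(C)\text{ for all }C\}.\]
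Let $s$ be the number of $T$-orbits of cosets whose word is a nonempty palindrome. Call $f$ \emph{reversible} if there is $a\in k$ such that $w(a-C)$ is the reverse of $w(C)$ for all $C$.

\begin{theorem}\label{ithm-f}
The graded Morita equivalence classes of $\zed$-graded rings graded equivalent to $A(f)$ correspond bijectively to nonempty necklaces with beads of $2^s$ possible colors if $f$ is reversible, and to such necklaces together with a sign if it is not. Every class contains an idealizer in a generalized Weyl algebra, given explicitly by \eqref{eq-explicit}.
\end{theorem}

The infinite-dimensional primitive factors of $U(\mathfrak{sl}_2)$ are the rings $U_\lambda\cong A(z(z+\lambda+1))$. Sierra states several graded equivalences for them in \cite[Section~6]{Sie}, but does not give the classification. Here $f$ is always reversible, and $s=1$ if $2\lambda\in\zed$, while $s=2$ otherwise. Hence:

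\begin{corollary}
The $\zed$-graded rings graded equivalent to $U_\lambda$ are classified, up to graded Morita equivalence, by necklaces in two colors if $2\lambda\in\zed$, and by necklaces in four colors otherwise. \qed
\end{corollary}

Theorem~\ref{ithm-f} is a special case of Theorem~\ref{thm-gwa}, which treats every generalized Weyl algebra over a principal ideal domain. In particular it applies to quantum Weyl algebras, and to $A_1$ in positive characteristic, where the answer is quite different (Corollary~\ref{cor-charp}). For $A_n$ in characteristic $0$ we also describe the graded equivalent rings for an arbitrary grading group (Theorem~\ref{thm-groups}). For $A_1$ we classify the $\zed$-graded domains up to isomorphism (Corollary~\ref{cor-domains}). We do not treat the category of modules over $A_n$, $n\geq 2$, graded by total degree alone.

Our method is to regard the rank one graded projective modules as the points of a metric space whose distances are divisors. Autoequivalences become isometries, and graded equivalent rings become orders in matrix rings over crossed products. The principle of recovering a graded ring from its shift functors is taken from \cite[Section~2]{Sie}. The categories that we use are infinite analogues of tiled orders, whose automorphisms are studied in \cite{HP}. For $A_1$, our half-integral divisors are the divisors on Smith's stack, and our rings are related to the section rings of \cite{Dem} and \cite{BR}.

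Sections~\ref{sec-lattices} and \ref{sec-crossed} contain the general theory. In Section~\ref{sec-gwa} we compute the Picard group for a generalized Weyl algebra. We prove Theorem~\ref{ithm-f} in Section~\ref{sec-rank1} and Theorem~\ref{ithm-An} in Section~\ref{sec-higher}. Section~\ref{sec-groups} concerns arbitrary grading groups.

We close with conventions. All rings are unital $k$-algebras, and all ring homomorphisms and functors are $k$-linear. The \emph{Picard group} of a category is its group of autoequivalences up to natural isomorphism. The shift $M\ang\gamma$ of a $G$-graded module has $M\ang\gamma_\delta=M_{\gamma^{-1}\delta}$, and a map $M\to M'$ has degree $\gamma$ if it sends each $M_\delta$ into $M'_{\gamma\delta}$. Two $G$-graded rings $S$ and $S'$ are \emph{graded Morita equivalent} if $S'\cong\End_S(P)$ as graded rings, for a finitely generated graded projective module $P$ whose shifts generate $\rgr S$. ``Almost all'' means all but finitely many.

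\section{Categories of lattices and their Picard groups}\label{sec-lattices}

Let $R$ be a noetherian unique factorization domain with fraction field $K$. The letter $\p$ always denotes a height one prime of $R$, and $\Div$ is the free abelian group on these primes. For $D=\sum D_\p\p\in\half\Div$, put $|D|=\sum|D_\p|\p$ and $D^+=\half(D+|D|)$, and let
\[\cO(D)=\{a\in K^\times\mid\dv a+D\geq0\}\cup\{0\}.\]

Fix for each $\p$ a set $V_\p$ with $0\in V_\p\subseteq\zed$, and let
\[\Sigma=\{v\in\Div\mid v_\p\in V_\p\text{ for all }\p\}.\]
Two divisors \emph{agree at} a prime ideal $\fq$ if they have the same coefficient at each $\p\subseteq\fq$. A subset of $\Sigma$ is \emph{dense} if, for every $v\in\Sigma$ and every maximal ideal $\m$, it has an element that agrees with $v$ at $\m$.

\begin{defn}
A \emph{lattice} is a pair $L=(v,c)$ with $v\in\Sigma$ and $c\in\half v+\Div$. The lattices are the objects of a category $\cL$, in which the morphisms from $L=(v,c)$ to $L'=(v',c')$ are
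\[H(L,L')=\cO\bigl(c'-c-\half|v-v'|\bigr),\]
and composition is multiplication in $K$. Let $\cM(\Sigma)$ be the category of contravariant functors from $\cL$ to $k$-vector spaces.
\end{defn}

Composition is well defined by the triangle inequality. The divisor defining $H(L,L')$ is integral, so $H(L,L')$ is a principal fractional ideal, and
\begin{equation}\label{eq-dist}
H(L,L')\,H(L',L)=\cO(-|v-v'|).
\end{equation}
Let $E\in\cM(\Sigma)$ be the functor with constant value $K$, on which morphisms act by multiplication. We identify a lattice $L$ with the finitely generated projective subobject $H(-,L)$ of $E$. Distinct lattices give distinct subobjects. We have $H(L,L')=\{a\in K\mid aL\subseteq L'\}$, and $a(v,c)=(v,c-\dv a)$ for $a\in K^\times$.

\begin{lemma}\label{lem-basic}
$(1)$ The center of $\cM(\Sigma)$ is $R$. The objects on which all nonzero elements of $R$ act invertibly are the direct sums of copies of $E$, and $\End(E)=K$.

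$(2)$ A family of lattices $L_i=(v_i,c_i)$ generates $\cM(\Sigma)$ if and only if $\{v_i\}$ is dense.

$(3)$ Every nonzero finitely generated projective subobject of $E$ is a lattice.
\end{lemma}

\begin{proof}
(1) A natural endomorphism of the identity is determined by its values on lattices. On each lattice it is an element of $R$, and these elements coincide because $H(L,L')\neq0$. A functor on which $R\smallsetminus\{0\}$ acts invertibly is a functor on the category with the same objects as $\cL$ and with every morphism space equal to $K$. Such functors form a category equivalent to that of $K$-vector spaces, with $E$ corresponding to $K$.

(2) A lattice $L=(v,c)$ is projective. It is therefore generated by the $L_i$ exactly when $\sum_iH(L_i,L)H(L,L_i)=R$. By \eqref{eq-dist}, this says that at each maximal ideal some $v_i$ agrees with $v$.

(3) Such a subobject $P$ is a summand of a finite sum of lattices $L_i=(v_i,c_i)$. For a prime $\fq$, the localization $(L_i)_\fq$ has the local endomorphism ring $R_\fq$. Since $P\otimes_RK\cong E$, the Krull--Schmidt theorem gives $P_\fq\cong(L_{i(\fq)})_\fq$ for some index $i(\fq)$. Define $v\in\Sigma$ by $v_\p=(v_{i(\p)})_\p$; its support is finite because there are finitely many $v_i$. By \eqref{eq-dist}, two lattices become isomorphic at $\fq$ exactly when their first components agree at $\fq$. Hence $v$ agrees with $v_{i(\m)}$ at each maximal ideal $\m$, and $L=(v,\half v)$ satisfies $L_\m\cong P_\m$ for all $\m$.

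The $R$-module $\Hom(L,P)$ is a summand of $\bigoplus H(L,L_i)$ of rank one, so it is free, with generator $a\in K^\times$, say. The map $a:L\to P$ is an isomorphism at every maximal ideal. Thus $P=aL$.
\end{proof}

In particular, $E$ and its set of lattices are intrinsic to the category $\cM(\Sigma)$.

Let $(R',\Sigma')$ be a second pair as above, and let $\varphi:R\to R'$ be an isomorphism. An \emph{isometry over $\varphi$} is a bijection $g:\Sigma\to\Sigma'$ with $|gv-gv'|=\varphi|v-v'|$ for all $v,v'$. We regard $\varphi$ as part of the data of $g$. The definition shows that $(gv)_{\varphi\p}$ depends only on $v_\p$. So $g$ is the same as a family of bijective isometries
\begin{equation}\label{eq-local}
g_\p:V_\p\to V'_{\varphi\p},\qquad\text{with $g_\p(0)=0$ for almost all $\p$,}
\end{equation}
for the usual metric on $\zed$. A \emph{lattice map over $\varphi$} is an isomorphism of posets $F:\cL\to\cL'$ with $F(aL)=\varphi(a)F(L)$ for $a\in K^\times$.

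\begin{proposition}\label{prop-pic}
$(1)$ The lattice maps over $\varphi$ are the maps $F(v,c)=(gv,\varphi c+D)$, where $g$ is an isometry over $\varphi$ and $D-\half g(0)$ is integral. Thus every isometry lifts to a lattice map, uniquely up to multiplication by a nonzero element of the fraction field.

$(2)$ $\Pic\cM(\Sigma)$ is isomorphic to the group $\Isom(\Sigma)$ of isometries of $\Sigma$.
\end{proposition}

\begin{proof}
(1) A lattice map induces a bijection $g$ from $\Sigma=\cL/K^\times$ to $\Sigma'$. It has the form $F(v,c)=(gv,\varphi c+D_v)$, and it satisfies $H(FL,FL')=\varphi H(L,L')$. By \eqref{eq-dist}, $g$ is an isometry. The same equality then says that $D_v$ is independent of $v$. Conversely, an isometry satisfies $gv-g(0)\equiv\varphi v \pmod 2$, so the formula does define a lattice map.

(2) An autoequivalence $\Phi$ induces an automorphism $\varphi$ of the center. By Lemma~\ref{lem-basic}, there is an isomorphism $\Phi E\cong E$, unique up to $K^\times$, and it makes $\Phi$ act on $\cL$ by a lattice map over $\varphi$. On morphisms between lattices $\Phi$ then acts by $\varphi$. As the lattices are projective generators, these data determine $\Phi$ up to isomorphism. Conversely, a lattice map is an automorphism of the category $\cL$, and so induces an autoequivalence of $\cM(\Sigma)$. Now apply (1).
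\end{proof}

\section{Graded equivalences and crossed products}\label{sec-crossed}

Let $G$ be any group. In this section we find all $G$-graded rings $S$ with $\rgr S\simeq\cM(\Sigma)$.

\begin{defn}
A \emph{$G$-structure} on $\Sigma$ consists of the following.
\begin{itemize}
\item A $G$-graded ring $Q$ with identity component $K$ and with a unit $t_\gamma$ in each degree $\gamma$. The choice of the $t_\gamma$ is not part of the data.
\item An order-preserving action on $\cL$ of the group of nonzero homogeneous elements of $Q$, extending the action of $K^\times$.
\end{itemize}
An \emph{isomorphism} to a $G$-structure $Q'$ on $\Sigma'$ is a graded ring isomorphism $Q\to Q'$ together with an equivariant isomorphism of posets $\cL\to\cL'$.
\end{defn}

Since $R=H(L,L)$ for every $L$, conjugation by $t_\gamma$ preserves $R$, and $t_\gamma$ acts by a lattice map. So $Q$ determines a homomorphism $\rho:G\to\Isom(\Sigma)$. Likewise, an isomorphism of $G$-structures induces an isometry, which conjugates $\rho$ to $\rho'$. Each $a\in K^\times$ gives an \emph{inner} automorphism, which acts by conjugation on $Q$ and by multiplication on $\cL$.

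A finite family $L_\bullet=(L_1,\dots,L_r)$ of lattices is \emph{generating} if the $t_\gamma L_i$ generate $\cM(\Sigma)$. Following the terminology of \cite{Sie}, we call $Q$ or $\rho$ \emph{generative} if some finite union of $\rho(G)$-orbits in $\Sigma$ is dense. By Lemma~\ref{lem-basic}(2), this holds exactly when a generating family exists. Put
\[ [L:L']=\bigoplus_{\gamma \in G}\{u\in Q_\gamma\mid uL'\subseteq L\}=\bigoplus_{\gamma \in G} H(t_\gamma L',L)\,t_\gamma, \]
and let $S(Q;L_\bullet)$ be the graded subring of $M_r(Q)$ whose $(i,j)$ entry is $[L_i:L_j]$.

\begin{theorem}\label{thm-general}
$(1)$ A $G$-graded ring $S$ satisfies $\rgr S\simeq\cM(\Sigma)$ if and only if it is graded Morita equivalent to $S(Q;L_\bullet)$ for a $G$-structure $Q$ on $\Sigma$ and a generating family $L_\bullet$.

$(2)$ Two such rings $S(Q;L_\bullet)$ and $S(Q';L'_\bullet)$, possibly defined from different pairs $(R,\Sigma)$, are graded Morita equivalent if and only if the $G$-structures $Q$ and $Q'$ are isomorphic.

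$(3)$ If $S$ in $(1)$ is a domain, then $S\cong S(Q;L)$ for a single generating lattice $L$. Two rings $S(Q;L)$ and $S(Q';L')$ of this form are isomorphic as graded rings if and only if some isomorphism of $G$-structures takes $L$ to $L'$.
\end{theorem}

\begin{proof}
Suppose that $\rgr S\simeq\cM(\Sigma)$, and regard $E$ and the lattices as graded $S$-modules. Shifts are autoequivalences, so $E\ang\gamma\cong E$ by Lemma~\ref{lem-basic}(1). Hence the graded ring $Q(S)$ spanned by the homogeneous endomorphisms of $E$ has identity component $K$ and a unit $t_\gamma$ in each degree. The submodule $t_\gamma L\cong L\ang\gamma$ of $E$ is a lattice by Lemma~\ref{lem-basic}(3). Thus $Q(S)$ is a $G$-structure. Up to isomorphism it depends only on $S$, since $E$ and its lattices are intrinsic. A graded Morita equivalence $\Hom_S(P,-)$ is fully faithful on maps of every degree, so $Q(S)$ depends only on the graded Morita equivalence class of $S$.

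A map $L'\to L$ of degree $\gamma$ is $t_\gamma$ followed by an element of $H(t_\gamma L',L)$. Therefore
\begin{equation}\label{eq-end}
\End_S(L_1\oplus\dots\oplus L_r)\cong S(Q(S);L_\bullet).
\end{equation}
Choose the $L_i$ so that $S$ is a summand of their sum. Then $L_\bullet$ is generating, and \eqref{eq-end} is graded Morita equivalent to $S$.

Conversely, let $S=S(Q;L_\bullet)$ with $L_\bullet$ generating, and let $e_i$ be the diagonal idempotents of $S$. A graded $S$-module $M$ is the same as a contravariant functor $(\gamma,i)\mapsto M_\gamma e_i$ on the category whose morphisms $(\delta,j)\to(\gamma,i)$ are $e_iS_{\gamma^{-1}\delta}e_j$. The maps
\[ e_iS_{\gamma^{-1}\delta}e_j\to H(t_\delta L_j,t_\gamma L_i),\qquad u\mapsto t_\gamma ut_\delta^{-1},\]
are bijective and respect composition. A cocomplete abelian category with a generating family of small projectives is equivalent to the category of modules over that family \cite[Section~3]{Mit}. So
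\[\Phi:\cM(\Sigma)\to\rgr S,\qquad\Phi(M)=\bigoplus_{\gamma,i}M(t_\gamma L_i),\]
is an equivalence. This proves (1).

Sending $a\in E(t_\gamma L_i)$ to $at_\gamma$ in position $i$ identifies $\Phi(E)$ with the module $Q^r$ of row vectors. It identifies $\Phi(L)$ with $([L:L_1],\dots,[L:L_r])$. Left multiplication gives a graded embedding $Q\to Q(S)$, which is onto because it is onto in the identity degree. Moreover $u\Phi(L)=\Phi(uL)$ for nonzero homogeneous $u$. Hence $Q(S)\cong Q$ as $G$-structures, which gives the forward implication in (2). For the converse we may assume that $Q'=Q$, and then \eqref{eq-end}, applied to $L'_\bullet$, gives a graded Morita equivalence.

For (3), let $P\in\cM(\Sigma)$ correspond to the module $S$. It is torsion-free over $R$, and $P\otimes_RK\cong E^r$ for some $r \geq 1$. Then $M_r(K)$ is a central localization of the domain $\End(P)$, so $r=1$. By Lemma~\ref{lem-basic}(3), $P$ is isomorphic to a lattice $L$, and \eqref{eq-end} gives $S\cong S(Q(S);L)$. Finally, for $S=S(Q;L)$ we have $\Phi(L)=S$. So a graded isomorphism $S(Q;L)\to S(Q';L')$ induces an isomorphism of $G$-structures that takes $L$ to a lattice isomorphic to $L'$, that is, to some $aL'$. An inner automorphism removes $a$. The converse is clear.
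\end{proof}

A $\zed$-structure has the form $Q=K[t^{\pm1};\varphi]$, where $t$ acts by an arbitrary lattice map over $\varphi$. We may replace $t$ by $at$ for any $a\in K^\times$. By Proposition~\ref{prop-pic}, therefore, a $\zed$-structure is determined by the isometry $g=\rho(1)$, and every isometry conjugating $g$ to $g'$ is induced by an isomorphism of $\zed$-structures. In this case Theorem~\ref{thm-general} recovers Sierra's description by conjugacy classes of generative elements of the Picard group \cite[Section~2]{Sie}.

Given $g$, a lattice $L=(v,c)$, and any $D\in\half(gv-v)+\Div$, we may choose $t$ with $tL=(gv,c+D)$. Then $t^lL=(g^lv,c+D_l)$, where $D_0=0$ and $D_{l+1}=D_l+\varphi^lD$. Hence
\begin{equation}\label{eq-Zring}
S(Q;L)=\bigoplus_{l\in\zed}\cO\bigl(-D_l-\half|g^lv-v|\bigr)\,t^l.
\end{equation}

\section{Graded modules over generalized Weyl algebras}\label{sec-gwa}

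In this section and the next, $R$ is a principal ideal domain and $A=R(\sigma,f)$. Define divisors $u_l=u_l(\sigma,f)$, for $l\in\zed$, by $u_0=0$ and $u_{l+1}=u_l+\sigma^l\dv f$. The usual embedding $x\mapsto ft$, $y\mapsto t^{-1}$ gives
\begin{equation}\label{eq-gwa}
A=\bigoplus_{l \in \zed}\cO(-u_l^+)\,t^l\subseteq K[t^{\pm1};\sigma].
\end{equation}
Define $\Sigma$ by the sets $V_\p=\{(u_l)_\p\mid l\in\zed\}$, and let $X=\{\p\mid V_\p\neq\{0\}\}$.

The sequence $(u_l)_\p$ is nondecreasing, and its $l$th step is the multiplicity of $\sigma^{-l}\p$ in $f$. So $X$ is the union of the $\sigma$-orbits of the prime factors of $f$. For $\p\in X$, the set $V_\p$ is infinite exactly when the $\sigma$-orbit of $\p$ is finite. For almost all $\p$, the nonzero steps all lie on one side of $l=0$. Thus
\begin{equation}\label{eq-endpoint}
\text{for almost all $\p$, the set $V_\p$ is finite and has $0$ as an endpoint.}
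\end{equation}
Let $\Omega$ be the group of $\varphi\in\Aut R$ such that $V_{\varphi\p}$ is isometric to $V_\p$ for all $\p$, and $V_{\varphi\p}=\pm V_\p$ for almost all $\p$.

\begin{proposition}\label{prop-gwa}
We have $\rgr A\simeq\cM(\Sigma)$, and there is an exact sequence
\[1\to\bigoplus_{\p\in X}\Isom(V_\p)\to\Pic(\rgr A)\to\Omega\to1.\]
\end{proposition}

\begin{proof}
The map $gv=\sigma v+\dv f$ sends $u_l$ to $u_{l+1}$. It is therefore an isometry of $\Sigma$ over $\sigma$, and the orbit of $0$ is dense. Take $v=0$ and $D=\half\dv f$ in \eqref{eq-Zring}. Then $D_l=\half u_l$, and we obtain the ring \eqref{eq-gwa}. So $\rgr A\simeq\cM(\Sigma)$ by Theorem~\ref{thm-general}. The exact sequence follows from Proposition~\ref{prop-pic}, \eqref{eq-local}, and \eqref{eq-endpoint}, since an isometry of $V_\p$ that fixes an endpoint is the identity.
\end{proof}

\section{Classifying rings graded equivalent to a generalized Weyl algebra}\label{sec-rank1}

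We first find the generative conjugacy classes in $\Isom(\Sigma)$, and then compute the rings. Call a finite set $V_\p$ \emph{symmetric} if it has a nontrivial isometry, which must be the reflection exchanging its endpoints.

\begin{defn}
A \emph{labelled automorphism} is an element $\varphi\in\Omega$ that has finitely many orbits on $X$, together with:
\begin{itemize}
\item for each infinite $\varphi$-orbit in $X$ on which $V_\p$ is symmetric, a color, black or white;
\item for each finite $\varphi$-orbit in $X$, a conjugacy class of isometries $\tau$ of $V_\p$ that have finitely many orbits on $V_\p$.
\end{itemize}
\end{defn}

The conjugacy classes of isometries of two isometric sets correspond canonically. So the definition makes sense, and $\Omega$ acts on labelled automorphisms by conjugation.

\begin{theorem}\label{thm-gwa}
The graded Morita equivalence classes of $\zed$-graded rings graded equivalent to $R(\sigma,f)$ correspond bijectively to the $\Omega$-conjugacy classes of labelled automorphisms.
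\end{theorem}

\begin{proof}
By Section~\ref{sec-crossed}, we must classify generative $g\in\Isom(\Sigma)$ up to conjugacy. Let $g$ lie over $\varphi$. As the primes $\p$ are maximal, $g$ is generative exactly when it has finitely many orbits on $\bigsqcup_{\p\in X}V_\p$. On an infinite $\varphi$-orbit, $V_\p$ is finite by \eqref{eq-endpoint}. So $g$ is generative if and only if $\varphi$ has finitely many orbits on $X$ and, for each orbit of finite length $d$, the isometry $\tau=g^d$ of $V_\p$ has finitely many orbits. We label such an orbit by the class of $\tau$.

Let $\p\in X$ have infinite $\varphi$-orbit. By \eqref{eq-local} and \eqref{eq-endpoint}, the sequence $(g^l(0))_\p$ has a constant value $b_+$ for $l\gg0$ and a constant value $b_-$ for $l\ll0$, and both are endpoints of $V_\p$. If $V_\p$ is symmetric, color the orbit black if $b_+=b_-$ and white otherwise.

Every isometry preserves almost all zero coefficients. Hence conjugating $g$ by an isometry over $\psi$ conjugates its labelled automorphism by $\psi$. Every labelled automorphism arises: lift $\varphi$ to an isometry $g$, and in each orbit compose one $g_\p$ with a suitable element of $\Isom(V_\p)$.

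It remains to show that $g$ and $g'$ are conjugate if they have the same labelled automorphism. We need $\theta_\p\in\Isom(V_\p)$, almost all trivial, with $\theta_{\varphi\p}\,g_\p=g'_\p\,\theta_\p$. We work on one orbit at a time; there, any one $\theta_\p$ determines the others. On a finite orbit, take $\theta_\p$ conjugating $\tau$ to $\tau'$. On an infinite orbit with $V_\p$ not symmetric, $g_\p=g'_\p$ throughout, and we take $\theta_\p=1$.

On an infinite orbit with $V_\p$ symmetric, the components of $g$ and $g'$ coincide at almost all primes, by \eqref{eq-endpoint}. So there is a solution with $\theta_{\varphi^j\p}=1$ for $j\ll0$, and for this solution $\theta_\p(b_+)=b'_+$. The colors agree, so also $\theta_\p(b_-)=b'_-$. This says that $\theta_{\varphi^j\p}$ fixes $0$ for $j\gg0$, and it is then trivial by \eqref{eq-endpoint}.
\end{proof}

\begin{lemma}\label{lem-finite}
Let $R=k[z]$, and let $\varphi\in\Omega$ have finitely many orbits on $X$. If $\p\in X$ has finite $\varphi$-orbit, then $V_\p$ is infinite.
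\end{lemma}

\begin{proof}
Suppose not. The set $X'$ of primes in $X$ with infinite $\sigma$-orbit then contains $\p$. It is infinite, and it is a finite union of $\varphi$-orbits, so $\varphi$ has infinite order. We may therefore identify the maximal ideals with $k$ in such a way that $\p=0$ and $\varphi$ is multiplication by some $\xi$ which is not a root of unity. Since $\sigma$ moves $0$, the commutator of $\sigma$ and $\varphi$ is a translation by some $a\neq0$. So $X'$ is stable under translation by every $\xi^ja$, and contains every $a+\xi^ja$.

The field generated by $\xi$ and $X'$ is finitely generated, so it has an absolute value with $|\xi|\neq1$ \cite[Lemma~4.1]{Tits}. Then $a$ is an accumulation point of $X'$. But a finite union of $\varphi$-orbits can accumulate only at $0$.
\end{proof}

\begin{proposition}\label{prop-rings}
Let $R=k[z]$. The class corresponding to a labelled automorphism $\varphi$ contains a domain if and only if, for each $\varphi$-orbit in $X$ of finite length $d$, the label $\tau$ has at most $d$ orbits on $V_\p$. In that case the class contains $\I_W(hW)$, with $W=R(\varphi,\tilde f)$, for suitable nonzero $\tilde f,h\in R$.
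\end{proposition}

\begin{proof}
Let $g$ have the given labelled automorphism. Fix one $\p$ in each $\varphi$-orbit in $X$. To choose $v\in\Sigma$ is to choose, for each of these $\p$, the sequence $b_j=(g^jv)_\p$ in $V_\p$. The only constraints are that $b_j=b_\pm$ for $\pm j\gg0$ on an infinite orbit, and that $b_{j+d}=\tau b_j$ on an orbit of length $d$. The $g$-orbit of $v$ is dense exactly when each sequence takes every value in $V_\p$. So the condition is necessary, by Theorem~\ref{thm-general}(3).

Assume that it holds. On a finite orbit, $\tau$ is a nonzero translation by Lemma~\ref{lem-finite}. Hence on a finite orbit, and also on an infinite orbit with $b_+\neq b_-$, we can choose $(b_j)$ monotone and surjective. On these orbits, give $\tilde f$ multiplicity $|b_{j+1}-b_j|$ at $\varphi^{-j}\p$. On an infinite orbit with $b_+=b_-$, choose any surjective $(b_j)$, and give $h$ multiplicity $|b_j-b_+|$ at $\varphi^{-j}\p$. Let $\tilde f$ and $h$ have no other zeros.

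Put $\tilde u_l=u_l(\varphi,\tilde f)$ and $\eta=\dv h$. The coefficient of $|g^lv-v|$ at $\varphi^{-j}\p$ is $|b_{j+l}-b_j|$. Using monotonicity in the first case, and the fact that $b_+$ is an endpoint in the second, we get
\[|g^lv-v|=|\tilde u_l|+|\eta-\varphi^l\eta|.\]
So we may take $D=\half(\tilde u_1+\eta-\varphi\eta)$ in \eqref{eq-Zring}. Then $D_l=\half(\tilde u_l+\eta-\varphi^l\eta)$, and by \eqref{eq-gwa} the degree $l$ part of the ring is
\[\cO\bigl(-\tilde u_l^+-(\eta-\varphi^l\eta)^+\bigr)t^l=W_l\cap hW_lh^{-1}.\]
This is the degree $l$ part of $\I_W(hW)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-f}]
Identify the prime $(z-\lambda)$ with $\lambda \in k$. Then $X$ is a nonempty finite union of cosets of $\zed$. The successive gaps in $V_\lambda$ spell the word $w(\lambda+\zed)$. Also $0=\min V_\lambda$ if $\lambda$ is to the left of all roots in its coset, and $0=\max V_\lambda$ if $\lambda$ is to their right.

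The translations preserving $X$ form an infinite cyclic subgroup of $\mathbb Q$, since they contain $\zed$ with finite index. So any affine map preserving $X$ has the form $z\mapsto\pm z+a$. By the description of $V_\lambda$, the translations in $\Omega$ form the group $T=a_0\zed$, where $a_0$ is a positive rational number. Similarly, $\Omega$ contains a reflection exactly when $f$ is reversible.

The elements of $\Omega$ with finitely many orbits on $X$ are the translations $\varphi(z)=z+a$, where $a=ma_0$ and $m\neq0$. The points $\lambda\in X$ with $V_\lambda$ symmetric form $s$ orbits under $T$. Each of these splits into $|m|$ orbits under $\varphi$, which $T$ permutes cyclically. A labelling of $\varphi$ is therefore a function $\zed/m\zed\to\{\text{black},\text{white}\}^s$, and $T$ acts on these functions by rotation. A reflection replaces $m$ by $-m$. The bijection now follows from Theorem~\ref{thm-gwa}.

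We make Proposition~\ref{prop-rings} explicit. Fix $N\geq1$. In each $\varphi$-orbit in $X$ choose any point $\lambda$, and let $(w_1,\dots,w_r)$ be the word of its coset. The term $b_j$ is attached to the point $\lambda+ja$. If $V_\lambda$ is not symmetric, then every component of $g$ along the orbit is increasing, because the sets involved have the same gaps. In that case $b_j$ runs from $\min V_\lambda$ on the far left to $\max V_\lambda$ on the far right. So we may take the following factors of $\tilde f$ and $h$:
\begin{equation}\label{eq-explicit}
\begin{aligned}
&\prod_{j=1}^r\bigl(z-\lambda-jN|a|\bigr)^{w_j}&&\text{in $\tilde f$, if the orbit is not black;}\\
&\prod_{j=1}^r\prod_{i=0}^{N-1}\bigl(z-\lambda-(jN+i)|a|\bigr)^{w_1+\dots+w_j}&&\text{in $h$, if the orbit is black.}
\end{aligned}
\end{equation}
The class then contains $\I_W(hW)$, where $W=k[z](\varphi,\tilde f)$.
\end{proof}

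We call the idealizers given by \eqref{eq-explicit} the \emph{$N$-standard rings for $f$}. Their sequences $(b_j)$ take each value at least $N$ times in succession. So for these rings
\begin{equation}\label{eq-Ndense}
\{g^{Nl}v\mid l\in\zed\}\text{ is dense in }\Sigma.
\end{equation}
The ring $S_N(J,m)$ is $N$-standard for $f=z$, with $a=m$ and with black orbits $-i+m\zed$ for $i\in J$.

\begin{corollary}\label{cor-charp}
Let $k$ have characteristic $p>0$. The $\zed$-graded rings graded equivalent to $A_1$ are classified, up to graded Morita equivalence, by an affine permutation $\varphi$ of $\mathbb F_p$ with a positive integer attached to each cycle, taken up to conjugacy in the affine group of $\mathbb F_p$. A class contains a domain if and only if no integer exceeds the length of its cycle, and it then contains a generalized Weyl algebra.
\end{corollary}

\begin{proof}
Here $X=\mathbb F_p$, and $V_\lambda=\zed$ for $\lambda\in X$. So $\Omega$ is the affine group of $\mathbb F_p$. A label is a nonzero translation of $\zed$ up to sign, and is determined by its number of orbits. Apply Theorem~\ref{thm-gwa} and Proposition~\ref{prop-rings}; there are no infinite orbits, so $h=1$.
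\end{proof}

\section{Classifying rings graded equivalent to the higher Weyl algebras}\label{sec-higher}

From now on $k$ has characteristic $0$. Let $f_1,\dots,f_n$ be nonconstant polynomials, and give $A=A(f_1)\otimes\dots\otimes A(f_n)$ its $\zed^n$-grading. Let $\Sigma_i$, $X_i$ and $T_i$ be the data attached above to $A(f_i)$, in the variable $z_i$. Put $R=k[z_1,\dots,z_n]$. We regard divisors on $k[z_i]$ as divisors on $R$, and set $\Sigma=\Sigma_1+\dots+\Sigma_n$. Thus $V_\p\neq\{0\}$ exactly for the hyperplanes $z_i=\lambda$ with $\lambda\in X_i$. Density in $\Sigma$ can therefore be tested at the points of $X_1\times\dots\times X_n$.

Let $Q_i=k(z_i)[t_i^{\pm1};\varphi_i]$ be a $\zed$-structure on $\Sigma_i$, with isometry $g_i$. Let $g_i$ act trivially on $\Sigma_j$, and let $\varphi_i$ fix $z_j$, for $j\neq i$. The formula of Proposition~\ref{prop-pic}(1) then extends the actions of the $t_i$ to commuting lattice maps for $\Sigma$. We obtain a $\zed^n$-structure
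\[Q_1\boxtimes\dots\boxtimes Q_n=K[t_1^{\pm1},\dots,t_n^{\pm1};\varphi_1,\dots,\varphi_n].\]
Scalars act trivially on lattices. So for $\chi$ and $q$ as in the Introduction, $Q=(Q_1\boxtimes\dots\boxtimes Q_n)^{\chi,q}$ is a $G$-structure on $\Sigma$, with
\begin{equation}\label{eq-rho}
\rho(\gamma)=g_1^{\chi_1(\gamma)}\cdots g_n^{\chi_n(\gamma)}.
\end{equation}
Let $L_i=(v_i,c_i)$ be a lattice for $\Sigma_i$, and put $B_i=S(Q_i;L_i)$ and $L=(\sum v_i,\sum c_i)$. If $D_i$ is an integral divisor on $k[z_i]$, then $\cO(\sum D_i)=\bigotimes\cO(D_i)$. Hence
\begin{equation}\label{eq-tensor}
S(Q;L)\cong(B_1\otimes\dots\otimes B_n)^{\chi,q}.
\end{equation}
A sum of dense subsets of the $\Sigma_i$ is dense in $\Sigma$. So $L$ is generating provided that $N\zed^n\subseteq\chi(G)$ and each pair $(g_i,v_i)$ satisfies \eqref{eq-Ndense}. Taking $\chi$ to be the identity, $q=1$ and $B_i=A(f_i)$, we find that
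\[\rgr A\simeq\cM(\Sigma).\]

\begin{lemma}\label{lem-isom}
Every isometry of $\Sigma$ is given by a permutation $\pi$ of $\{1,\dots,n\}$ and isometries $\Sigma_i\to\Sigma_{\pi(i)}$. The isometries lying over translations form a subgroup $\Isom^+(\Sigma)$ of finite index.
\end{lemma}

\begin{proof}
The underlying automorphism $\varphi$ permutes the primes $(z_i-\lambda)$ with $\lambda\in X_i$. Since $R^\times=k^\times$, each $\varphi(z_i)$ is an affine function of a single variable $z_{\pi(i)}$. The first statement now follows from \eqref{eq-local}. The second holds because an affine map preserving $X_i$ has slope $\pm1$.
\end{proof}

In particular, $\Pic(\rgr A_n)\cong\Pic(\rgr A_1)^n\rtimes\mathfrak S_n$. The next lemma is the main step in the classification.

\begin{lemma}\label{lem-gen}
Let $G$ be a group all of whose subgroups are finitely generated. A homomorphism $\rho:G\to\Isom(\Sigma)$ is generative if and only if the image of $G$ in $\Aut R$ contains $n$ linearly independent translations. If this holds and $\rho(G)\subseteq\Isom^+(\Sigma)$, then $\rho$ has the form \eqref{eq-rho}, with each $g_i$ generative and with the $\chi_i$ surjective and linearly independent.
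\end{lemma}

\begin{proof}
Neither condition changes on passing to a subgroup of finite index. So assume that $\rho(G)\subseteq\Isom^+(\Sigma)$. Let $\rho_i:G\to\Isom(\Sigma_i)$ be the components of $\rho$, and let $a_i:G\to T_i\cong\zed$ be their translation parts.

If there are $n$ independent translations, then $G$ has finitely many orbits on $X_1\times\dots\times X_n$. At each of these points there are only finitely many elements of $\Sigma$ up to agreement. So $\rho$ is generative.

Conversely, suppose that $\rho(G)Y$ is dense for a finite set $Y\subseteq\Sigma$. The group $\rho_i(\ker a_i)$ is a finitely generated subgroup of $\bigoplus_{\lambda\in X_i}\Isom(V_\lambda)$. It is therefore finite, and it acts nontrivially on $V_\lambda$ only for $\lambda$ in a finite set. If $a_i=0$, then $\rho_i(G)$ is finite, which contradicts density because $X_i$ is infinite. So $a_i\neq0$. Since $\ker a_i$ is normal, the finite set just mentioned is stable under a nonzero translation, and hence is empty. Thus $\rho_i$ factors through $a_i(G)\cong\zed$. That is, $\rho_i(\gamma)=g_i^{\chi_i(\gamma)}$ with $\chi_i:G\to\zed$ surjective. The isometry $g_i$ lies over a nonzero translation, so it is generative.

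It remains to show that the $\chi_i$ are independent. Suppose that $\sum r_i\chi_i=0$ for integers $r_i$, not all zero. Fix $\p_i\in X_i$. As in Section~\ref{sec-rank1}, there are $M>0$ and $b_{i,\pm}\in V_{\p_i}$ such that $(g_i^lv)_{\p_i}=b_{i,\pm}$ whenever $\pm l\geq M$ and $v\in Y$. Choose $\beta_i\in V_{\p_i}$ different from $b_{i,+}$ if $r_i>0$, and different from $b_{i,-}$ if $r_i\leq0$. The image of $\rho(G)Y$ under the isometry $\prod g_i^{Mr_i}$ is dense. Testing density at the maximal ideal $\sum \p_i$, we find $\gamma\in G$ and $v\in Y$ with
\[\bigl(g_i^{Mr_i+\chi_i(\gamma)}v\bigr)_{\p_i}=\beta_i\quad\text{for all }i.\]
Then $r_i(Mr_i+\chi_i(\gamma))<M|r_i|$ whenever $r_i\neq0$. Summing gives $\sum r_i^2<\sum|r_i|$, which is impossible.
\end{proof}

\begin{theorem}\label{thm-tensor}
Let $G$ be a finitely generated abelian group.

$(1)$ A $G$-graded ring is graded equivalent to $A(f_1)\otimes\dots\otimes A(f_n)$ if and only if it is graded Morita equivalent to some $(B_1\otimes\dots\otimes B_n)^{\chi,q}$, where the $\chi_i$ are surjective and linearly independent, $N\zed^n\subseteq\chi(G)$, and $B_i$ is an $N$-standard ring for $f_i$.

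$(2)$ Two such rings, with data $(B_i,\chi,q)$ and $(B'_i,\chi',q')$, are graded Morita equivalent if and only if both of the following hold.
\begin{itemize}
\item[(a)] The cocycles $q$ and $q'$ are cohomologous.
\item[(b)] There are a permutation $\pi$ and signs $\varepsilon_i$ such that $\chi'_{\pi(i)}=\varepsilon_i\chi_i$, and $B'_{\pi(i)}$ is graded Morita equivalent to $B_i$ with its degrees multiplied by $\varepsilon_i$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The listed rings are graded equivalent to $A$, by \eqref{eq-Ndense}, \eqref{eq-tensor} and Theorem~\ref{thm-general}.

Conversely, let $Q$ be a generative $G$-structure on $\Sigma$. By Lemmas~\ref{lem-isom} and \ref{lem-gen}, the image of $G$ in $\Aut R$ is an abelian group of affine maps containing $n$ independent translations. An affine map that commutes with these is a translation. So $\rho(G)\subseteq\Isom^+(\Sigma)$, and $\rho$ has the form given in Lemma~\ref{lem-gen}. Let $Q_i=k(z_i)[t_i^{\pm 1};\varphi_i]$ be the $\zed$-structure of $g_i$.

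By Proposition~\ref{prop-pic}(1), we can choose $t_\gamma\in Q_\gamma$ acting on $\cL$ as $\prod t_i^{\chi_i(\gamma)}$ does, with $t_0=1$. Then $q(\gamma,\delta)=t_\gamma t_\delta t_{\gamma+\delta}^{-1}$ acts trivially on $\cL$, and so lies in $R^\times=k^\times$. Hence $Q\cong(Q_1\boxtimes\dots\boxtimes Q_n)^{\chi,q}$. Choose $N$ with $N\zed^n\subseteq\chi(G)$, and choose $L_i$ so that $S(Q_i;L_i)$ is $N$-standard. Then \eqref{eq-tensor} lies in the class corresponding to $Q$.

(2) Write $\widetilde Q=Q_1\boxtimes\dots\boxtimes Q_n$, and define $\widetilde Q'$ similarly. By Theorem~\ref{thm-general}(2), we must decide when $\widetilde Q^{\chi,q}\cong(\widetilde Q')^{\chi',q'}$. Any isomorphism induces an isometry $\theta$ conjugating $\rho$ to $\rho'$. By Lemma~\ref{lem-isom}, $\theta$ is given by a permutation $\pi$ and isometries $\theta_i:\Sigma_i\to\Sigma_{\pi(i)}$. The $g_i$ and $g'_i$ have infinite order, and the $\chi_i$ and $\chi'_i$ are surjective. So $\theta$ conjugates $\rho$ to $\rho'$ exactly when there are signs $\varepsilon_i$ with
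\[\chi'_{\pi(i)}=\varepsilon_i\chi_i,\qquad g'_{\pi(i)}=\theta_i\,g_i^{\varepsilon_i}\,\theta_i^{-1}.\]
By Theorem~\ref{thm-general}(2) for the group $\zed$, such a $\theta$ exists if and only if (b) holds.

Fix such a $\theta$. Each $\theta_i$ is induced by an isomorphism from $Q_i$, with degrees multiplied by $\varepsilon_i$, to $Q'_{\pi(i)}$. Together these give an isomorphism $\widetilde Q^{\chi,q}\to(\widetilde Q')^{\chi',q}$ that induces $\theta$. So it suffices to show that (a) holds exactly when some isomorphism $(\widetilde Q')^{\chi',q}\to(\widetilde Q')^{\chi',q'}$ induces the identity isometry. After composition with an inner automorphism, such an isomorphism is the identity on $K$ and on $\cL$. By equivariance it multiplies the standard monomial of degree $\gamma$ by some $\kappa_\gamma\in R^\times=k^\times$. Scalars $\kappa_\gamma$ for which this map is multiplicative exist precisely when $q$ and $q'$ are cohomologous.
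\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-An}]
Take every $f_i=z$. This polynomial is reversible, with $T=\zed$ and $s=1$. By Theorem~\ref{ithm-f}, every standard ring is graded Morita equivalent to some $S_N(J,m)$, and the necklace is a complete invariant of its class. Reversing the grading replaces $g$ by $g^{-1}$, which preserves the colors of the orbits and replaces $m$ by $-m$. Conjugation by $z\mapsto-z$ restores the sign of $m$ and turns the necklace over. Now apply Theorem~\ref{thm-tensor}.
\end{proof}

\section{Arbitrary grading groups}\label{sec-groups}

Finally, we spell out Theorem~\ref{thm-general} for $A=A_n$ and any group $G$. Let $\Omega_n$ be the group of affine maps of $k^n$ generated by integer translations and signed permutations of the coordinates. Let $\cD\subseteq\half\Div$ be the group of divisors whose coefficients are integers except possibly along the hyperplanes $z_i=\lambda$, $\lambda\in\zed$.

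Along these hyperplanes $V_\p$ is $\{0,1\}$ or $\{-1,0\}$. So $(v,c)\mapsto c$ identifies $\cL$ with $\cD$, and $H(c,c')=\cO(c'-c)$. By Proposition~\ref{prop-pic} and Lemma~\ref{lem-isom}, the lattice maps are $c\mapsto\varphi c+D$ with $\varphi\in\Omega_n$ and $D\in\cD$. They form the group $\cD\rtimes\Omega_n$. Once the units $t_\gamma$ are chosen, a $G$-structure is therefore a \emph{triple} consisting of a homomorphism $G\to\Omega_n$, a $2$-cocycle $\alpha:G\times G\to K^\times$, and divisors $D_\gamma\in\cD$, such that
\[\dv\alpha(\gamma,\delta)=D_{\gamma\delta}-D_\gamma-\gamma D_\delta.\]
Here $Q=\bigoplus Kt_\gamma$ is the crossed product with $t_\gamma t_\delta=\alpha(\gamma,\delta)t_{\gamma\delta}$, and $t_\gamma c=\gamma c+D_\gamma$.

\begin{theorem}\label{thm-groups}
$(1)$ Up to graded Morita equivalence, the $G$-graded rings graded equivalent to $A_n$ are the rings
\[\bigoplus_{\gamma\in G}\bigl(\cO(c_i-\gamma c_j-D_\gamma)\bigr)_{1\leq i,j\leq r}\ t_\gamma\ \subseteq\ M_r(Q),\]
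where $Q$ is given by a triple and $c_1,\dots,c_r\in\cD$ satisfy the following condition. For each point of $\zed^n$, the divisors $\gamma c_j+D_\gamma$ exhibit all $2^n$ patterns of integral and non-integral coefficients along the $n$ coordinate hyperplanes through that point.

$(2)$ Two of these rings are graded Morita equivalent if and only if their triples are related by conjugating by an element of $\cD\rtimes\Omega_n$ and rescaling the $t_\gamma$ by elements of $K^\times$.

$(3)$ If $G$ is polycyclic-by-finite, then such a ring exists if and only if $G$ maps onto a subgroup of finite index in $\Omega_n$.
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm-general} and Lemma~\ref{lem-basic}(2), by the discussion above. Part (3) follows from Lemma~\ref{lem-gen}, because every homomorphism $G\to\Omega_n$ belongs to a triple, namely the one with $\alpha=1$ and $D_\gamma=0$.
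\end{proof}

For example, $A_2$ is graded equivalent to a ring graded by the fundamental group of the Klein bottle, but to no $\zed$-graded ring. Part (3) needs some hypothesis on $G$, since Smith's commutative ring \cite{Smi} is graded equivalent to $A_1$ and is graded by a torsion group.

The same description sharpens Theorem~\ref{thm-Sierra} from graded Morita equivalence to isomorphism, in the case of domains.

\begin{corollary}\label{cor-domains}
The graded isomorphism classes of $\zed$-graded domains graded equivalent to $A_1$ correspond bijectively to pairs $(m,I)$, where $m\geq1$ and $I$ is a finite subset of $\zed$ that meets every residue class modulo $m$, taken up to translation.
\end{corollary}

\begin{proof}
Every subring of $K[t^{\pm1};\varphi]$ is a domain. So by Theorem~\ref{thm-general}(3) we must classify $\zed$-structures with a generating lattice $L$. The group $\cD\rtimes\Omega_1$ is transitive on lattices, so we may take $L=0$, whose stabilizer is $\Omega_1$. Write $tc=\varphi c+D$. Up to rescaling $t$, the divisor $D$ is determined by the finite set $I\subset\zed$ where it is not integral. Thus we must classify pairs $(\varphi,I)$ under the action of $\Omega_1$.

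If $L$ is generating, then $I$ meets every $\varphi$-orbit in $\zed$, and so $\varphi$ is translation by some $m\neq0$. Conversely, suppose that this holds. Then at each $\lambda\in\zed$ some difference $D_{l+1}-D_l=\varphi^lD$ is not integral, so $L$ is generating. A reflection makes $m$ positive, and only the translations remain.
\end{proof}

\end{document}
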